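\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\sc Complete Bargmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
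\maketitle

\begin{abstract}
A harmonic function $V$ on $\bbR^d$ defines a Ricci-flat Bargmann manifold, or vacuum \textit{pp}-wave, which carries the Newton and Schr\"odinger equations with potential $V$. Ehlers and Kundt conjectured in 1962 that only the plane waves, for which $V$ is at most quadratic, are geodesically complete. For $d=2$, Flores and S\'anchez proved this under a polynomial bound, and Cairo recently disproved it in general. We find the exact growth at which the conjecture fails, in every dimension $d\geq2$, and we solve its quantum counterpart. Under a polynomial bound, either geodesic completeness or essential self-adjointness of the Schr\"odinger operator forces a plane wave. Below any prescribed superpolynomial bound there are non-polynomial harmonic potentials with both properties. Among all harmonic functions on $\bbR^d$, both properties hold generically.
\end{abstract}

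\tableofcontents

\section{Introduction}

Newtonian gravity becomes Lorentzian geometry once a null direction is added to spacetime. The resulting objects, Lorentz manifolds with a parallel null vector field, are the \textit{Bargmann manifolds} of \cite{DBKP,DGH}. Their geodesics project onto Newtonian motions, and their wave equation reduces, at fixed mass, to the Schr\"odinger equation. Duval and Lazzarini \cite{DL} made them the boundary data of non-relativistic holography. To describe a physical system, such a boundary must have a dynamics of its own: free fall should last forever, and the Schr\"odinger equation should define a unitary evolution without further boundary conditions. This article asks which \textit{vacuum} Bargmann manifolds meet these two requirements.

We work with the metrics
\begin{equation}\label{metric}
\rg=\sum_{i=1}^d dx^i\otimes dx^i+2\,dt\odot ds-2V(x)\,dt\otimes dt ,
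\qquad \Delta V=0,
\end{equation}
on $\bbR^{d+2}$. For $d=2$ they are the gravitational \textit{pp}-waves with time-independent profile, and for $d=3$ they describe the static source-free fields of Newtonian gravity. When $\deg V\leq2$ they are \textit{plane waves}, and both requirements hold.

Ehlers and Kundt \cite{EK} conjectured that plane waves are the only geodesically complete gravitational \textit{pp}-waves. Flores and S\'anchez \cite{FS} proved this for $d=2$ and polynomially bounded profiles, which may depend on $t$. They left open the non-polynomial case and its analogue in higher dimensions. In September 2026 Cairo \cite{Cai} disproved the conjecture, by showing that a generic harmonic function on $\bbR^2$ gives a complete metric. That theorem comes with no bound on the growth of $V$, its proof uses holomorphy, and it concerns geodesics only.

Three questions remain. How far beyond polynomials does the conjecture survive: does it hold, say, for potentials of exponential type? Is completeness still generic in three or more dimensions? And can the Schr\"odinger equation be well posed on a vacuum that is not a plane wave? The last question is not settled by the classical one, since neither kind of completeness implies the other for general potentials \cite{RR}. We know of no earlier result on it.

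Theorem \ref{mainThm} answers all three. Let $d\geq2$, and impose a bound $|V(x)|\leq\Phi(|x|)$ with $\Phi$ nondecreasing. Then the Ehlers--Kundt statement, classical or quantum, is true \textit{if and only if}
\[
\liminf_{r\to\infty}\frac{\log\Phi(r)}{\log r}<\infty .
\]
For instance, there are complete vacua, other than plane waves, whose potential grows no faster than $r^{\log\log r}$. The polynomial hypothesis of \cite{FS} is thus optimal. Moreover, in every dimension $d\geq2$, a generic harmonic potential is complete in both senses.

We borrow two ideas from \cite{Cai}: the Baire category reduction to compact sets of initial data and finite times, and the use of the fact that escaping trajectories of a planar harmonic polynomial are focused along finitely many rays. In \cite{Cai} the focused trajectories are then slowed down by an exponential function. To control the growth one must do this with polynomials of \textit{fixed degree}, although each of these has trajectories that reach infinity in finite time. Our device is to end each ray at a distant zero of high multiplicity. The beam of trajectories arrives narrow enough to enter the flat region around that zero, and takes a long time to cross it. The estimate is stable enough to carry wave packets as well. In dimension $d\geq3$ we use a different device, a family of repulsive charged half-lines.

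Section \ref{BargSection} defines the two notions of completeness and reduces them to countably many open conditions. Section \ref{PolySection} shows that harmonic polynomials of degree at least three fail both. Section \ref{TrapSection}, the core of the article, constructs the planar traps. Section \ref{MainSection} treats higher dimensions and proves the main theorem. Section \ref{ConclusionSection} lists what remains open.

\section{Bargmann manifolds and completeness}\label{BargSection}

\subsection{The Newton and Schr\"odinger equations}

For a smooth real function $V$ on $\bbR^d$, let $M_V$ be $\bbR^{d+2}$ with the metric $\rg$ of \eqref{metric} and the parallel null vector field $\xi=\partial/\partial s$. Its Ricci tensor is $(\Delta V)\,dt\otimes dt$, so the vacuum equation is $\Delta V=0$. The covariant derivative of the curvature along $\xi^\perp$ is given by the third derivatives of $V$. Hence $M_V$ is a plane wave exactly when $V$ is a polynomial of degree at most two.

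By \cite[Theorem 3.2]{CFS}, $M_V$ is geodesically complete if and only if all solutions of
\begin{equation}\label{Newton}
\dot x=v,\qquad \dot v=-\nabla V(x)
\end{equation}
exist for all time. We call these solutions \textit{trajectories}, and write $E=\frac12|v|^2+V$ for their energy.

The wave operator of $M_V$ is $\Box=\Delta+2\partial_t\partial_s+2V\partial_s^2$. On functions $e^{is/\hbar}\psi(x,t)$, the wave equation becomes $i\hbar\,\partial_t\psi=H_\hbar\psi$, where
\begin{equation}\label{Ham}
H_\hbar=-\frac{\hbar^2}{2}\Delta+V .
\end{equation}
This is the covariant Schr\"odinger equation of \cite[Proposition 2.1]{DL}, with $\hbar$ standing for Planck's constant divided by the mass.

\begin{defi}
The manifold $M_V$ is \textit{quantum complete} if $H_\hbar$ is essentially self-adjoint on $C_c^\infty(\bbR^d)$ for every $\hbar>0$.
\end{defi}

We shall use the Faris--Lavine theorem \cite[Theorem X.38]{RS} in the following form: if $V$ is smooth and $V\geq-C(1+|x|^2)$, then $M_V$ is quantum complete. Inner products are antilinear in the first variable, and $\|\cdot\|$ is the $L^2$ norm.

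\subsection{Reduction to open conditions}

Fix a sequence $g_1,g_2,\ldots$ in $C_c^\infty(\bbR^d)$ that is dense in $L^2$. For each integer $j\geq1$, define two sets of potentials.
\begin{itemize}
\item $V\in\cC_j$ if every trajectory with $|x(0)|\leq j$ and $|v(0)|\leq j$ exists on $[0,j]$.
\item $V\in\cQ_j$ if $\dist\big(g_l,(H_\hbar-i)C_c^\infty\big)<1/j$ for all $l\leq j$ and all $\hbar\in[1/j,j]$.
\end{itemize}

\begin{lem}\label{openLem}
The sets $\cC_j$ and $\cQ_j$ are open for $C^2$ convergence on compact sets. The manifold $M_V$ is geodesically complete if and only if $V\in\bigcap_j\cC_j$, and quantum complete if and only if $V\in\bigcap_j\cQ_j$.
\end{lem}

\begin{proof}
Openness of $\cC_j$ follows from continuous dependence for \eqref{Newton} and compactness of the set of data. The distance in the definition of $\cQ_j$ is an infimum of continuous functions of $(V,\hbar)$, hence upper semicontinuous. As $[1/j,j]$ is compact, $\cQ_j$ is open. Time reversal turns forward completeness into completeness. Finally, $H_\hbar$ is real, so it is essentially self-adjoint as soon as $(H_\hbar-i)C_c^\infty$ is dense.
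\end{proof}

The orthogonal complement of $(H_\hbar-i)C_c^\infty$ consists of the $L^2$ solutions of $(H_\hbar+i)u=0$. Therefore
\begin{equation}\label{dual}
\dist\big(g,(H_\hbar-i)C_c^\infty\big)=\sup\big\{|\la u,g\ra| :\ \|u\|\leq1,\ (H_\hbar+i)u=0\big\}.
\end{equation}

\section{Polynomial potentials}\label{PolySection}

For harmonic polynomials on $\bbR^2$, the classical half of the next statement is due to \cite{FS}; see also \cite{Cai}.

\begin{pro}\label{polyPro}
Let $V$ be a polynomial on $\bbR^d$ of degree $m\geq3$ whose leading homogeneous part takes a negative value. Then $M_V$ is geodesically incomplete, and $H_\hbar$ is not essentially self-adjoint on $C_c^\infty$ for any $\hbar>0$.
\end{pro}

\begin{proof}
Put $U=-V$ and $r=|x|$, and split $v$ into its radial component $v_r$ and its tangential part $v_\perp$. For $r\geq1$ we have $|r\partial_rU-mU|\leq C_0r^{m-1}$. Define
\[
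G=r^{-m}\big(U-\tfrac12|v_\perp|^2\big)-C_0/r,\qquad e=r^{-m}E .
\]
Along a trajectory, $U-\frac12|v_\perp|^2=\frac12v_r^2-E$ has derivative $v_r(\partial_rU+|v_\perp|^2/r)$. Hence
\[
\dot G=v_r\Big[r^{-m-1}(r\partial_rU-mU)+\big(1+\tfrac m2\big)r^{-m-1}|v_\perp|^2+C_0r^{-2}\Big].
\]
So, where $v_r>0$ and $r\geq1$, the functions $G$, $-e^2$ and $r$ are nondecreasing.

Let the leading part of $U$ equal $4c>0$ at a unit vector $\omega$, and let $r_0$ be large. Since $\frac12v_r^2=r^m(G+e+C_0/r)$, on the set
\[
\Gamma=\{r\geq r_0,\ G\geq2c,\ |e|\leq c,\ v_r>0\}
\]
we have $v_r^2\geq2c\,r^m$ and $|v|^2\leq Cr^m$. Thus $\Gamma$ is forward invariant. It contains the outgoing radial state $p_0$ of zero energy over the point $3r_0\omega$, where $G=4c+O(1/r_0)$. The trajectory of $p_0$ satisfies $\dot r\geq\sqrt{2c}\,r^{m/2}$, and reaches infinity in finite time.

For the quantum statement, let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
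\[
a=\chi(G/c-2)\;\chi(2-2e^2/c^2)\;\chi(r/r_0-1)\;\big(2-(r_0/r)^{1/2}\big)
\]
where $v_r>0$, and $a=0$ elsewhere. This is a smooth nonnegative function supported in $\Gamma$, and
\[
|\partial_x^\alpha\partial_v^\beta a|\leq C_{\alpha\beta}\,r^{-|\alpha|-m|\beta|/2}
\]
uniformly in $r_0$. The first three factors are nondecreasing along the flow. The derivative of the last one is at least $c'r_0^{1/2}r^{(m-3)/2}\geq c'r_0^{1/2}$. So $\dot a\geq a$ for large $r_0$.

We use the Weyl calculus of the slowly varying temperate metric $dx^2/\la x\ra^2+dv^2/\la x\ra^m$, where $\la x\ra=(1+|x|^2)^{1/2}$. Its Planck function is $h=\la x\ra^{-1-m/2}$. In this calculus, symbols of weight $1$ give bounded operators, and nonnegative symbols of weight $1/h$ give operators bounded below, with constants controlled by finitely many seminorms \cite[Theorems 18.6.3 and 18.6.7]{Hor}.

Let $A$ be the quantization of $a$; it is bounded. The symbol $\dot a-a\geq0$ has weight $r^{m/2-1}$, which is at most $r_0^{-2}/h$ on its support. Since $V$ is a polynomial, the symbol of $\frac i\hbar[H_\hbar,A]$ is $\dot a$ plus a finite combination of terms $\partial^\alpha V\,\partial_v^\alpha a$ with $|\alpha|\geq3$. These terms have weight $1$, with seminorms $O(r_0^{-2})$. Consequently
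\begin{equation}\label{comm}
\tfrac i\hbar[H_\hbar,A]\geq A-Cr_0^{-2}
\end{equation}
as quadratic forms on $C_c^\infty$, and by continuity on the domain of the closure of $H_\hbar$.

Suppose this closure is self-adjoint. Let $\psi_t$ be the evolution of a normalized Gaussian of unit width centred at $p_0$, and put $n(t)=\la\psi_t,A\psi_t\ra$. We have $a\geq1$ on a ball about $p_0$ whose radius tends to infinity with $r_0$, and the Wigner function of $\psi_0$ is a Gaussian probability density. So $n(0)\geq\frac12$ for large $r_0$. By \eqref{comm}, $\dot n\geq n-Cr_0^{-2}$. Hence $n$ is unbounded when $r_0$ is large, which contradicts the boundedness of $A$.
\end{proof}

\section{Polynomial traps in the plane}\label{TrapSection}

\subsection{The potentials}

Identify $\bbR^2$ with $\bbC$. Fix an integer $m\geq4$ and a complex polynomial $q$ of degree at most $(m-2)/2$. For large $R$, put
\begin{equation}\label{trap}
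\boxed{\;f(z)=\big(z^m+q(z)\big)\Big(1-\frac{z^m}{R^m}\Big)^{2m},\qquad V_R=-\re f .\;}
\end{equation}
The degree of $f$ does not depend on $R$, and its coefficients tend to those of $z^m+q$ as $R\to\infty$. By Proposition \ref{polyPro}, each $V_R$ is incomplete in both senses. Nevertheless, the incompleteness becomes invisible from any fixed compact set.

\begin{pro}\label{trapPro}
The potentials \eqref{trap} have the following properties.
\begin{enumerate}
\item Let $K$ be a compact set of initial data and $T>0$. For all large $R$, every trajectory starting in $K$ exists on $[0,T]$.
\item Let $B$ be a disc and $I\subset(0,\infty)$ a compact interval. As $R\to\infty$, we have $\|u\|_{L^2(B)}\to0$, uniformly over all $\hbar\in I$ and all solutions of $(H_\hbar+i)u=0$ with $\|u\|\leq1$.
\end{enumerate}
\end{pro}

The proof occupies the rest of this section. Constants, including those implied by $\lesssim$ and $\asymp$, never depend on $R$. We set
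\begin{equation}\label{param}
\rho=R^{1/(2m+4)},\qquad \sigma=\frac12+\frac1{4m},\qquad\text{so that}\qquad\rho^{(m+2)/4}=R^{1/8}.
\end{equation}

Let $F(z)=z^m(1-z^m/R^m)^{2m}$. Its zeros are $0$ and the points $R\omega$ with $\omega^m=1$. Let $\ell(z)$ be the distance from $z$ to these zeros, and let $\nu(z)=|F(z)|^{1/2}$. These are the local units of length and of velocity. Indeed $|F|\asymp\nu(z)^2$ on the disc of radius $\ell(z)/2$ about $z$, and $f=F\cdot(1+q/z^m)$. So Cauchy's estimates give
\begin{equation}\label{scales}
|f^{(n)}(z)|\lesssim\nu^2\ell^{-n}\qquad(n\geq0,\ |z|\geq2).
\end{equation}
Near the distant zeros the potential is very flat:
\begin{equation}\label{flat}
|f(z)|\lesssim R^{m+2m(\sigma-1)}=R^{1/2}\qquad\text{if}\quad|z-R\omega|\leq6R^\sigma .
\end{equation}

\subsection{Beams}

We first follow trajectories near the segment $[0,R]$. Write $z=x+iy$, and for $\rho\leq x\leq R-R^\sigma$ define
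\[
X=\frac xR,\qquad l=x(1-X),\qquad U_0=F(x),\qquad\tau=\log\frac X{1-X},\qquad\mu=x^{\frac{m+2}4}(1-X)^{\frac{m+1}2}.
\]
Then $d\tau=dx/l$, and $\tau$ ranges over an interval $[\tau_0,\tau_1]$ of length at most $\frac32\log R$. When $|y|/l$ is small, we have $l\asymp\ell$, $U_0\asymp\nu^2$ and $\mu^2\asymp\ell\nu$. From \eqref{param} we also get
\begin{equation}\label{lower}
U_0\gtrsim\min(\rho^m,R^{1/2}),\qquad\mu\gtrsim R^{1/8},\qquad\text{and}\quad\mu\gtrsim R^{3/8}\ \text{ if }X\geq\tfrac12 .
\end{equation}
The transverse deviation of a state $(z,v)$ with $\re v>0$ is measured by
\[
w=(\theta,\eta),\qquad\theta=y/l,\qquad\eta=\im v/\re v .
\]

Let $U=\re f$. Along a trajectory, $(\re v)^2=2(U+E)/(1+\eta^2)$, and therefore
\[
\frac{d\theta}{d\tau}=\eta+(2X-1)\theta,\qquad
\frac{d\eta}{d\tau}=\frac{l\,(1+\eta^2)(U_y-\eta U_x)}{2(U+E)} .
\]
The function $F$ is real on the real axis, and $|q/z^m|\lesssim x^{-(m+2)/2}\leq\mu^{-2}$. So Taylor's formula and Cauchy's estimates give
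\[
U=U_0,\qquad l\,U_x=l\,U_0',\qquad l\,U_y=-l^2U_0''\,\theta,
\]
each up to an error $O\big(U_0(\theta^2+\mu^{-2})\big)$. Thus, as long as $|w|$ and $|E|/U_0$ are small, we have $\re v\asymp\nu$ and
\begin{equation}\label{lin}
\frac{dw}{d\tau}=A(X)\,w+O\Big(|w|^2+|w|\frac{|E|}{U_0}+\mu^{-2}\Big),\qquad
A(X)=\begin{pmatrix}2X-1&1\\[2pt]-\dfrac{l^2U_0''}{2U_0}&-\dfrac{l\,U_0'}{2U_0}\end{pmatrix}.
\end{equation}
The matrix $A(X)$ does not depend on $R$ and is smooth on $[0,1]$, with
\[
A(0)=\begin{pmatrix}-1&1\\-\frac{m(m-1)}2&-\frac m2\end{pmatrix},\qquad
A(1)=\begin{pmatrix}1&1\\-m(2m-1)&m\end{pmatrix}.
\]
These two matrices have non-real eigenvalues, with real parts $-\frac{m+2}4$ and $\frac{m+1}2$ respectively. On the other hand,
\[
\frac{d\log\mu}{d\tau}=\frac{m+2}4(1-X)-\frac{m+1}2X .
\]
So at $X=0$, and again at $X=1$, the matrix $A+d\log\mu/d\tau$ is skew-symmetric for a suitable inner product. Interpolate linearly between these two inner products, and let $|\cdot|_X$ be the resulting norms.

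Along the linear equation $dw/d\tau=A(X)w$, the logarithmic derivative of $\mu|w|_X$ is a smooth function of $X$ and of the direction of $w$. It vanishes at $X=0$ and at $X=1$, because $dX/d\tau=X(1-X)$. It is therefore at most $C_1X(1-X)$ for some $C_1>0$. We put
\[
\cA=e^{-C_1X-(\tau-\tau_0)/10}\,\mu\,|w|_X ,
\]
and, for a small $\delta>0$, we define the \textit{beam}
\begin{equation}\label{beam}
\boxed{\;\mathfrak B=\big\{(z,v):\ \rho\leq x\leq R-R^\sigma,\ \ \re v>0,\ \ \cA\leq\delta R^{1/8}\big\}.\;}
\end{equation}

\begin{lem}\label{beamLem}
If $\delta$ is small enough and $R$ is large, then $|w|\leq C\delta\leq\frac1{10}$ on $\mathfrak B$. Along a trajectory in $\mathfrak B$, and while $|E|\leq\delta U_0$, we have $\re v\asymp\nu$ and
\begin{equation}\label{decay}
\frac{d\cA}{d\tau}\leq-\frac{\cA}{20}+1 .
\end{equation}
In particular, while $|E|\leq\delta U_0$, it can leave $\mathfrak B$ only through the end $x=R-R^\sigma$.
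\end{lem}

\begin{proof}
On $\mathfrak B$ we have $|w|\leq C\delta R^{1/8}e^{(\tau-\tau_0)/10}/\mu$. For $X\leq\frac12$, this is at most $C\delta(\rho/x)^{(m+2)/4-1/10}\leq C\delta$. For $X\geq\frac12$, it is at most $C\delta R^{1/8+3/20-3/8}\leq C\delta$, by \eqref{lower}. Here $C$ does not depend on $\delta$. So \eqref{lin} applies for small $\delta$, and gives
\[
\frac{d\cA}{d\tau}\leq\Big(-\frac1{10}+C\delta\Big)\cA+C\mu^{-1},
\]
where the derivative is a right derivative if $w=0$. This implies \eqref{decay}, whose right side is negative at $\cA=\delta R^{1/8}$.
\end{proof}

We now fix $\delta$. The substitution $z\mapsto\omega z$ with $\omega^m=1$ preserves the form of \eqref{trap}. Hence the lemma also holds for the $m$ rotated beams $\omega\mathfrak B$.

\subsection{Focusing}

Every outgoing trajectory of small energy enters one of the beams. A focusing theorem of this kind is central to \cite{Cai}. The version we need has a short proof in McGehee's coordinates \cite{McG}.

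\begin{lem}\label{focusLem}
There are $L>2$ and $\varepsilon_0>0$ with the following property for large $R$. Put $\rho_0=2\rho/L$, and consider a trajectory whose initial state satisfies
\[
\rho_0\leq|z|\leq2\rho_0,\qquad\re(\bar zv)\geq0,\qquad|E|\leq\varepsilon_0\rho^m .
\]
Then it reaches the circle $|z|=2\rho$ within a time $O(\rho^{1-m/2})$, without entering the disc $|z|<\rho_0/2$. At that moment it lies in one of the beams, with $x>3\rho/2$ and $\cA\leq\frac12\delta R^{1/8}$.
\end{lem}

\begin{proof}
Consider first the zero-energy trajectories of the potential $-\re\zeta^m$. Write $\zeta=re^{i\vartheta}$ and $\dot\zeta=r^{m/2}(\Lambda+i\Omega)e^{i\vartheta}$, and let a prime denote $r^{1-m/2}d/dt$. Then $(\log r)'=\Lambda$, and
\[
\vartheta'=\Omega,\qquad\Lambda'=\big(1+\tfrac m2\big)\Omega^2,\qquad\Omega'=-m\sin m\vartheta-\big(1+\tfrac m2\big)\Lambda\Omega
\]
on the compact surface $\Lambda^2+\Omega^2=2\cos m\vartheta$.

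Take an orbit starting with $\Lambda\geq0$. The monotone function $\Lambda$ is constant on its forward limit set. So $\Omega=0$ there, then $\sin m\vartheta=0$, and finally $\Lambda=\sqrt2$. Thus $\Lambda$ increases to $\sqrt2$, and by Dini's theorem it does so uniformly over all such orbits. When $\Lambda$ is close to $\sqrt2$, both $\Omega$ and $1-\cos m\vartheta$ are small.

Now let the trajectory start with $1\leq r\leq2$ and $\Lambda\geq0$. Then $r$ is nondecreasing, and the trajectory crosses the circle $r=L$ transversally, within a time bounded in terms of $L$. As $L\to\infty$, the new time at this crossing tends to infinity, since $\Lambda\leq\sqrt2$. So the position and the velocity at the crossing both point as nearly as we wish in the direction of an $m$-th root of unity. At $|z|=2\rho$ we have $\cA\lesssim R^{1/8}|w|$. We can therefore fix $L$ so large that the corresponding value of $|w|$ gives $\cA\leq\frac14\delta R^{1/8}$.

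Finally, rescale by $z=\rho_0\zeta$. As $R\to\infty$, the function $\rho_0^{-m}f(\rho_0\zeta)$ converges locally uniformly to $\zeta^m$. As moreover $\varepsilon_0\to0$, the rescaled initial states of the lemma approach the compact set of states just considered. Continuous dependence on the data and on the potential completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trapPro}, item 1]
The energies of the trajectories starting in $K$ are bounded independently of $R$. A trajectory that stays in the disc $|z|<\rho_0$ cannot blow up. One that reaches its boundary satisfies, at the first such time, the hypotheses of Lemma \ref{focusLem}, and so enters a beam. By \eqref{lower}, $|E|\leq\delta U_0$ throughout that beam. By Lemma \ref{beamLem}, the trajectory stays in the beam until $x=R-R^\sigma$. On the last stretch $R-2R^\sigma\leq x\leq R-R^\sigma$, its speed is $O(R^{1/4})$ by \eqref{flat}. Crossing this stretch takes a time at least $cR^{\sigma-1/4}$, which exceeds $T$ for large $R$.
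\end{proof}

\subsection{Wave packets}

We turn to item 2. To lighten the formulas we take $\hbar=1$; all the constants below are uniform for $\hbar$ in a compact subset of $(0,\infty)$. Let $H=-\frac12\Delta+V_R$, and let
\[
(H+i)u=0,\qquad\|u\|\leq1 .
\]
The function $u$ is smooth. Since $V_R$ is a polynomial, $\la u,(H-i)\varphi\ra=0$ for every Schwartz function $\varphi$. We call a quantity \textit{negligible} if it is $O(R^{-N})$ for every $N$, uniformly in $u$ and in the points under consideration.

The plan is to show that $u$ is negligible at the ends of the beams, and to carry this information backwards along them. A flux identity then controls $u$ near the origin.

\begin{lem}\label{endLem}
The $L^2$ norm of $u$ on each disc $|z-R\omega|\leq5R^\sigma$ is negligible.
\end{lem}

\begin{proof}
Let $0\leq\chi\leq1$ be a cutoff supported in $|z-R\omega|\leq6R^\sigma$, with $|\nabla\chi|\lesssim R^{-\sigma}$. Multiply the equation by $\chi^2\bar u$ and integrate. The real part, with \eqref{flat}, gives $\|\chi\nabla u\|\lesssim R^{1/4}\|u\|_{L^2(\supp\chi)}$. The imaginary part then gives
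\[
\|\chi u\|^2\leq\|\nabla\chi\|_\infty\,\|\chi\nabla u\|\,\|u\|_{L^2(\supp\chi)}\lesssim R^{-1/4}\|u\|^2_{L^2(\supp\chi)} .
\]
Iterate this on any fixed number of nested discs with radii between $5R^\sigma$ and $6R^\sigma$.
\end{proof}

From now on, all positions lie in the annulus $\rho_0/4\leq|z|\leq3\rho$ or near a beam. There we set
\[
h=\frac1{\ell\nu}\lesssim R^{-1/4},\qquad b=\Big(\frac\ell\nu\Big)^{1/2},\qquad J=R^{1/16}.
\]
Note that $b=\ell\sqrt h$, that $1/b=\nu\sqrt h$, and that $J\sqrt h\lesssim R^{-1/16}$. For a state $p=(z,v)$ and a width $\beta>0$, define
\[
G_{p,\beta}(z')=\frac1{\sqrt\pi\,\beta}\exp\Big(i\,v\cdot(z'-z)-\frac{|z'-z|^2}{2\beta^2}\Big),
\]
where the dot is the Euclidean product of $\bbR^2$. Put
\[
\mathcal M(p)=\sup\big\{|\la u,G_{p,\beta}\ra| :\ 2^{-m}b(z)\leq\beta\leq2^mb(z)\big\}\leq1 .
\]
We say that $p'=(z',v')$ is \textit{close} to $p$ if $|z'-z|\leq Jb(z)$ and $|v'-v|\leq J/b(z)$. The second part of the next lemma rests on the wave packet expansion of Hagedorn \cite{Hag}.

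\begin{lem}\label{packetLem}
\leavevmode
\begin{enumerate}
\item For every $n$ and every state $p$ of energy $E\neq0$,
\begin{equation}\label{offshell}
\mathcal M(p)\leq C_n\Big(\frac{|v|+\nu}{b\,|E|}\Big)^n .
\end{equation}
\item Let $p(t)$, $0\leq t\leq t_1$, be a trajectory along which $\ell$ and $\nu$ stay comparable to their initial values, with $t_1\lesssim\ell/\nu$. There is a constant $C$ such that, for every $N$ and all $R\geq R_N$,
\begin{equation}\label{step}
\mathcal M(p(0))\leq C\sup\big\{\mathcal M(p'):\ p'\text{ close to }p(t_1)\big\}+C_NR^{-N}.
\end{equation}
The constant $C$ does not depend on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta\asymp b$, and write functions in the form $\beta^{-1}e^{iv\cdot(z'-z)}\Psi(Y)$ with $Y=(z'-z)/\beta$. By \eqref{scales}, the part of degree $n\geq1$ of the polynomial $\beta^2V_R(z+\beta Y)$ has coefficients
\begin{equation}\label{coeff}
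O\big(b^{n+2}\nu^2\ell^{-n}\big)=O\big(h^{n/2-1}\big).
\end{equation}

For item 1, the operator $\beta^2(H-E)$ acts on $\Psi$ as
\[
-i\beta\,v\cdot\nabla_Y-\tfrac12\Delta_Y+\beta^2\big(V_R(z+\beta Y)-V_R(z)\big).
\]
As $h^{-1/2}=b\nu$, all its coefficients are $O(b(|v|+\nu))$. Hence $H-i=(E-i)(1-D)$, where $D$ is a differential operator in $Y$ with polynomial coefficients of bounded degree, all of size $O\big((|v|+\nu)/(b|E|)\big)$. Now $\la u,\varphi\ra=\la u,D\varphi\ra$ for Schwartz functions $\varphi$. So $\la u,G_{p,\beta}\ra=\la u,D^nG_{p,\beta}\ra$, which gives \eqref{offshell}.

For item 2, let $(z,v)$ move along the trajectory, and include the phase $e^{iS(t)}$ with $\dot S=\frac12|v|^2-V_R(z)$. In the time $t'=t/\beta^2$, which stays bounded, the equation $i\partial_t\psi=H\psi$ becomes
\[
i\partial_{t'}\Psi=\big(-\tfrac12\Delta_Y+Q_2+Q_3\big)\Psi .
\]
Here, by \eqref{coeff}, $Q_2$ is a quadratic form in $Y$ with bounded coefficients, and $Q_3$ is a polynomial of bounded degree with coefficients $O(h^{1/2})$. The propagators of $-\frac12\Delta_Y+Q_2$ transform $Y$ and $\nabla_Y$ linearly, with bounded coefficients. They are therefore uniformly bounded on Schwartz space.

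Start from the standard Gaussian, and iterate Duhamel's formula $n$ times in $Q_3$. This gives $\Psi=\Psi_0+\dots+\Psi_n$, with $\Psi_k=O(h^{k/2})$ in Schwartz space, which solves the equation up to $O(h^{(n+1)/2})$ in $L^2$. Let $\psi(t)$ be the corresponding function of $z'$, so that $\psi(0)=G_{p(0),\beta}$. The equation for $u$ gives
\[
\frac d{dt}\la u,\psi\ra=\la u,\psi\ra+O\big(\beta^{-2}h^{(n+1)/2}\big).
\]
Integrating against $e^{-t}$, we obtain
\[
|\la u,G_{p(0),\beta}\ra|\leq|\la u,\psi(t_1)\ra|+C_nh^{(n+1)/2}.
\]

Let $\beta'$ be the value of $b$ at the endpoint, and expand
\[
\psi(t_1)=(2\pi)^{-2}\int\la G_{p',\beta'},\psi(t_1)\ra\,G_{p',\beta'}\,dp' .
\]
The coefficient has $L^1$ norm at most $C+C_nh^{1/2}$, where $C$ comes from $\Psi_0$ alone. For large $R$ this is at most $C+1$. The coefficient is a Schwartz function of the rescaled variable $p'-p(t_1)$, with uniform bounds, so the states that are not close to $p(t_1)$ contribute $O(J^{-k})$ for every $k$. For the close states, $\beta'$ is an allowed width in the definition of $\mathcal M(p')$. Taking $n$ and $k$ large gives \eqref{step}.
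\end{proof}

Call a state \textit{admissible} if $|E|\leq J(|v|+\nu)/b$. By \eqref{offshell}, $\mathcal M$ is negligible at all other states. Since $|V_R|\lesssim\nu^2$, an admissible state satisfies
\begin{equation}\label{adm}
|v|\lesssim\nu,\qquad|E|\lesssim R^{-1/16}\nu^2 .
\end{equation}

\begin{lem}\label{outLem}
The function $\mathcal M$ is negligible on the beams, and on the set of outgoing states $\{\rho_0\leq|z|\leq2\rho_0,\ \re(\bar zv)\geq0\}$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat the beam $\mathfrak B$. If $p\in\mathfrak B$ has $x\geq R-3R^\sigma$, then $|z-R|\leq4R^\sigma$ and $b\lesssim R^{\sigma/2}$. So $\mathcal M(p)$ is negligible, by Lemma \ref{endLem} and the decay of the Gaussian.

Let $p\in\mathfrak B$ be admissible, with $x\leq R-3R^\sigma$. Follow its trajectory until $\tau$ has increased by $1$. By \eqref{adm} and Lemma \ref{beamLem}, this takes a time $O(\ell/\nu)$, during which $\ell$ and $\nu$ change by bounded factors. At the endpoint,
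\[
R-x\geq\frac3eR^\sigma,\qquad\cA\leq e^{-1/20}\delta R^{1/8}+1 .
\]
Passing to a close state changes $w$, $\tau$ and $\log\mu$ by $O(J\sqrt h)=O(J/\mu)$. It therefore changes $\cA$ by $O(J)=o(R^{1/8})$. So every state close to the endpoint lies in $\mathfrak B$, and its $\tau$ exceeds that of $p$ by at least $\frac12$.

We may thus apply \eqref{step} repeatedly, stopping at any state that is not admissible or that has $x\geq R-3R^\sigma$. At such a state $\mathcal M$ is negligible. There are at most $4\log R$ steps, so, with $C\geq1$,
\[
\mathcal M(p)\leq(1+4\log R)\,C^{4\log R}\,C_NR^{-N}.
\]
Since $C$ does not depend on $N$, this is negligible.

Finally, an admissible outgoing state satisfies the hypotheses of Lemma \ref{focusLem}, by \eqref{adm}. Apply \eqref{step} to the piece of trajectory given by that lemma. All states close to its endpoint lie in a beam, where $\mathcal M$ is negligible.
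\end{proof}

\begin{proof}[Proof of Proposition \ref{trapPro}, item 2]
The current $\mathbf j=\im(\bar u\nabla u)$ satisfies $\operatorname{div}\mathbf j=2|u|^2$. Let $\chi$ be a radial nonincreasing cutoff, equal to $1$ for $|z|\leq\rho_0$ and to $0$ for $|z|\geq2\rho_0$, with $|\nabla\chi|\lesssim1/\rho_0$. Let $\beta=b(\rho_0)$, which is an allowed width throughout the annulus between these circles. Put
\[
\gamma(z)=(\pi\beta^2)^{-1}e^{-|z|^2/\beta^2}.
\]
Plancherel's theorem gives
\[
(\gamma*\mathbf j)(z)=(2\pi)^{-2}\int v\,|\la u,G_{(z,v),\beta}\ra|^2\,dv .
\]
By interior elliptic estimates, the $L^2$ norm of $\nabla u$ on unit discs grows at most polynomially. We may therefore integrate by parts against $\chi*\gamma$, and find
\begin{equation}\label{flux}
2\int(\chi*\gamma)\,|u|^2=(2\pi)^{-2}\iint(-v\cdot\nabla\chi)\,|\la u,G_{(z,v),\beta}\ra|^2\,dz\,dv .
\end{equation}

The incoming states contribute nonpositively to the right side. The outgoing states with $|v|\leq C\nu$ fill a volume polynomial in $R$, so their contribution is negligible by Lemma \ref{outLem}. For $|v|\geq C\nu$ with $C$ large, we have $|E|\asymp|v|^2$, and \eqref{offshell} gives $\mathcal M\leq C_n(b|v|)^{-n}$. As $b\nu\gtrsim R^{1/8}$, this contribution is negligible too. Since $\chi*\gamma\geq\frac12$ on $B$ for large $R$, we conclude that $\|u\|_{L^2(B)}$ is negligible.
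\end{proof}

\section{Complete vacuum Bargmann manifolds}\label{MainSection}

\subsection{Repulsive half-lines in dimension at least three}

Let $\mathcal H_d$ be the Fr\'echet space of harmonic functions on $\bbR^d$, with the topology of uniform convergence on compact sets. Harmonic polynomials are dense in it. We use Walsh's theorem \cite[Chapter 1]{Gar}: if $K\subset\bbR^d$ is compact with connected complement, every function harmonic near $K$ is a uniform limit on $K$ of harmonic polynomials.

\begin{pro}\label{wirePro}
Let $d\geq3$, and let $W$ be smooth and bounded below on $\bbR^d$. For every $j$, the set of $P\in\mathcal H_d$ with $W+P\in\cC_j\cap\cQ_j$ is dense.
\end{pro}

\begin{proof}
\textit{Step 1: one half-line.} For a unit vector $e$, let $\Gamma_e=\{\lambda e:\lambda\geq1\}$ and
\[
\psi_e(x)=\int_1^\infty\big(|x-\lambda e|^{2-d}-\lambda^{2-d}\big)\,\lambda^{d-5/2}\,d\lambda .
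\]
This function is harmonic off $\Gamma_e$. For $\lambda\geq4(1+|x|)$, the integrand is $O(|x|\lambda^{-3/2})$. For smaller $\lambda$, the subtracted term has integral $O((1+|x|)^{1/2})$. Let $\lambda_0e$ be the point of $\Gamma_e$ nearest to $x$, and keep of the remaining positive term only the range $\lambda_0\leq\lambda\leq2\lambda_0$. This gives
\begin{equation}\label{wire}
\psi_e(x)\geq c\,\lambda_0^{1/2}\int_0^1\Big(\frac{\dist(x,\Gamma_e)}{\lambda_0}+\kappa\Big)^{2-d}d\kappa-C(1+|x|)^{1/2}.
\end{equation}
Hence $\psi_e/(1+|x|)^{1/2}$ is bounded below. Because $d\geq3$, it also tends uniformly to $+\infty$ as $\dist(x,\Gamma_e)\to0$.

For $|x|<1$, the Gegenbauer expansion $|x-e|^{2-d}=\sum_{n\geq0}Z_n(x,e)$ gives
\[
\psi_e(x)=\sum_{n\geq1}\frac{Z_n(x,e)}{n-\frac12}.
\]
The zonal harmonic $Z_n(x,e)$ is homogeneous of degree $n$ in $x$, and is a spherical harmonic of degree $n$ in $e$. There is $c_n>0$ with $\int Z_n(x,e)Y(e)\,de=c_nY(x)$ for all homogeneous harmonic polynomials $Y$ of degree $n$.

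\smallskip
\textit{Step 2: approximation with positive charges.} Let $P=P_0+\dots+P_m$ be a harmonic polynomial, split into homogeneous parts. Choose finitely many points $e_k$ of the unit sphere and weights $w_k>0$ that integrate exactly all polynomials of degree at most $2m$; a product of Gauss rules will do. Put
\[
a_k=w_k\Big(L^{m+1/2}+\sum_{n=1}^m\frac{n-\frac12}{c_n}\,L^nP_n(e_k)\Big),\qquad
P^L(x)=P_0+\sum_ka_k\,\psi_{e_k}(x/L).
\]
The Taylor polynomial of $P^L$ of degree $m$ at the origin is $P$, and the remainder is $O(L^{-1/2})$ on compact sets. So $P^L\to P$ locally uniformly as $L\to\infty$.

Let $\Gamma=\bigcup_k\Gamma_{e_k}$. For large $L$ we have $a_k\asymp L^{m+1/2}$, with $a_k>0$. By Step 1, the function $P^L$ is harmonic off $L\Gamma$, tends to $+\infty$ on $L\Gamma$, and satisfies $P^L\geq-C_L(1+|x|)$. Moreover there is $\varepsilon\in(0,\frac1{10})$, independent of $L$, such that
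\begin{equation}\label{tube}
P^L(x)\geq0\qquad\text{whenever}\quad\dist(x,L\Gamma)\leq5\varepsilon L .
\end{equation}

\smallskip
\textit{Step 3: trajectories.} Consider the trajectories of $W+P^L$ with $|x(0)|,|v(0)|\leq j$. Conservation of energy gives $|v|^2\leq C_L(1+|x|)$, and bounds $P^L$ from above along them. So up to time $j$ they stay in a compact subset of $\bbR^d\setminus L\Gamma$.

\smallskip
\textit{Step 4: the range of $H_\hbar-i$.} Write $\varrho=\dist(x,L\Gamma)/(\varepsilon L)$. Choose smooth functions $\theta,\chi,\eta$ with values in $[0,1]$, whose derivatives of order $n=1,2$ are $O(L^{-n})$, as follows:
\begin{itemize}
\item $\theta=0$ for $\varrho\leq1$, and $\theta=1$ for $\varrho\geq2$;
\item $\chi=0$ for $\varrho\leq2$, and $\chi=1$ for $\varrho\geq3$;
\item $\eta=1$ for $\varrho\leq4$, and $\eta=0$ for $\varrho\geq5$.
\end{itemize}
Let $\hbar\in[1/j,j]$, and let $g$ be one of $g_1,\dots,g_j$. By the Faris--Lavine theorem, $\widetilde H=-\frac{\hbar^2}2\Delta+W+\theta P^L$ is essentially self-adjoint. So there is $\varphi\in C_c^\infty$ with $\|(\widetilde H-i)\varphi-g\|<1/(2j)$. In particular, $\|\varphi\|$ and $\|\widetilde H\varphi\|$ are at most $\|g\|+1$.

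By \eqref{tube}, the potential of $\widetilde H$ is at least $\inf W$ on the support of $\eta$. The identity
\[
\re\la\eta^2\varphi,\widetilde H\varphi\ra=\frac{\hbar^2}2\big(\|\nabla(\eta\varphi)\|^2-\|\varphi\nabla\eta\|^2\big)+\int(W+\theta P^L)\,\eta^2|\varphi|^2
\]
then bounds $\|\nabla(\eta\varphi)\|$ independently of $L$. Since $\eta=1$ near the support of $\nabla\chi$, we get $\|[\Delta,\chi]\varphi\|=O(1/L)$. Also $\theta=1$ on the support of $\chi$, and $\chi g=g$ for large $L$. Therefore, for large $L$,
\begin{equation}\label{range}
\Big\|\Big(-\frac{\hbar^2}2\Delta+W+P^L-i\Big)(\chi\varphi)-g\Big\|<\frac1{2j}+\frac CL<\frac1j .
\end{equation}
Fix such an $L$. By continuity in $\hbar$ and compactness, finitely many test functions $\chi\varphi$ serve for all $\hbar\in[1/j,j]$ and all of $g_1,\dots,g_j$.

\smallskip
\textit{Step 5: removing the half-lines.} Let
\[
K=\{|x|\leq r_1,\ \dist(x,L\Gamma)\geq r_2\}.
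\]
For $r_1$ large and $r_2$ small, the interior of $K$ contains the ball $|x|\leq L/2$, the trajectories of Step 3, and the supports of the test functions of Step 4. The complement of $K$ is connected, because each tube around a half-line joins the exterior of the ball of radius $r_1$. By Walsh's theorem, $P^L$ is a uniform limit on $K$ of harmonic polynomials $P'$, and the derivatives converge locally uniformly in the interior of $K$. For a good enough approximation, the trajectories persist up to time $j$, and \eqref{range} remains true. Thus $W+P'\in\cC_j\cap\cQ_j$. As $L$ can be taken arbitrarily large, $P'$ can be taken arbitrarily near $P$.
\end{proof}

\subsection{Main result: the Ehlers--Kundt threshold}

A \textit{gauge} is a continuous nondecreasing function $\Phi:[0,\infty)\to[1,\infty)$. If $\log\Phi(r)/\log r\to\infty$, every polynomial has finite norm
\[
\|V\|_\Phi=\sup_x\frac{|V(x)|}{\Phi(|x|)} .
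\]
In that case we let $\cB_\Phi$ be the Banach space obtained by closing the harmonic polynomials on $\bbR^2$ in this norm. It embeds continuously in $\mathcal H_2$.

\begin{thm}\label{mainThm}
Let $d\geq2$, and let $\Phi$ be a gauge.
\begin{enumerate}
\item Suppose that $\liminf_{r\to\infty}\log\Phi(r)/\log r<\infty$. For a harmonic $V$ on $\bbR^d$ with $|V(x)|\leq\Phi(|x|)$, the following are equivalent: $M_V$ is geodesically complete; $M_V$ is quantum complete; $M_V$ is a plane wave.
\item Suppose that $\log\Phi(r)/\log r\to\infty$. Then there is a non-polynomial harmonic $V$ on $\bbR^d$, with $|V(x)|\leq\Phi(|x|)$, such that $M_V$ is both geodesically complete and quantum complete. For $d=2$, the non-polynomial potentials that are complete in both senses form a dense $G_\delta$ subset of $\cB_\Phi$.
\item The potentials $V\in\mathcal H_d$ for which $M_V$ is both geodesically complete and quantum complete form a dense $G_\delta$ set. For $d\geq3$, the same holds with $M_{W+V}$ in place of $M_V$, for any fixed smooth $W$ that is bounded below.
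\end{enumerate}
\end{thm}

\begin{proof}
Under the hypothesis of item 1, there are $N$ and radii $r_n\to\infty$ with $|V|\leq r_n^N$ on the ball of radius $r_n$. The derivative estimates for harmonic functions show that $V$ is a polynomial. If its degree is at least three, its leading part is harmonic and has mean zero on the sphere, so it takes a negative value. By Proposition \ref{polyPro}, $M_V$ is then incomplete in both senses. If the degree is at most two, \eqref{Newton} is an affine equation and the Faris--Lavine theorem applies, so $M_V$ is complete in both senses.

For item 2, take first $d=2$. We claim that $\cC_j\cap\cQ_j$ is dense in $\cB_\Phi$ for every $j$. Let $-\re q$ be a harmonic polynomial, and choose $m\geq\max(4,\,2\deg q+2)$. For small $\varepsilon>0$, the polynomial $-\re(\varepsilon z^m+q)$ is as near to $-\re q$ as we wish. A dilation of the plane makes $\varepsilon=1$. It only rescales time, $\hbar$ and the compact sets in Proposition \ref{trapPro}, so the conclusions of that proposition hold in the original coordinates too.

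By Proposition \ref{trapPro} and \eqref{dual}, $V_R\in\cC_j\cap\cQ_j$ for large $R$. The $V_R$ have bounded degree and their coefficients converge, so they tend to $-\re(\varepsilon z^m+q)$ in the norm of $\cB_\Phi$. This proves the claim.

By Lemma \ref{openLem} and Baire's theorem, the potentials that are complete in both senses form a dense $G_\delta$ subset of $\cB_\Phi$. The only polynomials among them are those of degree at most two, which form a closed nowhere dense set. Removing these leaves a dense $G_\delta$ set, which meets the unit ball.

For $d>2$, regard such a $V$ as a function of the first two coordinates. The bound by $\Phi$ persists, since $\Phi$ is nondecreasing. The other coordinates move freely, so geodesic completeness persists. So does quantum completeness, because a sum $A\otimes1+1\otimes B$ of essentially self-adjoint operators is essentially self-adjoint on the tensor product of their domains \cite[Theorem VIII.33]{RS}.

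For item 3, the sets in question are countable intersections of open sets, by Lemma \ref{openLem}. These open sets are dense: for $d=2$ by the approximation just given, and for $d\geq3$ by Proposition \ref{wirePro}. Baire's theorem completes the proof.
\end{proof}

\begin{rmk}
On the manifolds of items 2 and 3, the wave operator $\Box$ is itself essentially self-adjoint on $C_c^\infty(\bbR^{d+2})$. Indeed, let $\Box u=\pm iu$ with $u\in L^2$, and take the Fourier transform in $(t,s)$, with dual variables $(\omega,k)$. For almost every $(\omega,k)$ we obtain an $L^2$ solution of
\[
(\Delta-2k^2V-2k\omega)\,\hat u=\pm i\,\hat u .
\]
For $k\neq0$ it vanishes, by quantum completeness with $\hbar=1/|k|$.
\end{rmk}

\begin{rmk}
Item 3 allows matter. In $\bbR^3$, take for $W$ the Newtonian potential of any smooth mass density with compact support. Then a generic solution of the Poisson equation with that source defines a Bargmann manifold that is complete in both senses.
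\end{rmk}

\section{Conclusion}\label{ConclusionSection}

For the vacuum Bargmann manifolds \eqref{metric}, the two ways of asking for a well-defined dynamics have the same answer in every dimension $d\geq2$. Under a polynomial bound, each singles out the plane waves. Under any weaker bound on the growth, even both together fail to do so. In particular, no growth condition beyond that of \cite{FS} can restore the Ehlers--Kundt conjecture. A causality condition can: for $d=2$, Cairo \cite{Cai2} has shown that a distinguishing gravitational \textit{pp}-wave is a plane wave.

Several questions are not settled here. For $d\geq3$, our examples of slow growth depend on two coordinates only, while our generic examples come with no bound on their growth. We do not know whether completeness is generic within each superpolynomial growth class when $d\geq3$. Nor do we know whether a harmonic potential can be complete in one sense and incomplete in the other.

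Finally, since \eqref{metric} is Ricci-flat, each of our manifolds is the boundary of an explicit Schr\"odinger manifold in the sense of \cite{DL}, with metric
\[
\widehat{\rg}=\frac{\rg+dr\otimes dr}{r^2}-\frac{dt\otimes dt}{r^4}.
\]
Our results concern the dynamics on this boundary. They do not address the completeness of the bulk, or the general existence and uniqueness problem for Schr\"odinger manifolds raised in \cite{DL}.

\end{document}
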